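\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\intO}{\int_{\Omega}}

\begin{document}

\title[The limiting Hardy inequality on bounded domains]{A direct proof of the Byeon--Takahashi theorem on Hardy's inequality in a limiting case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\re^N$ be a bounded domain, $R=\sup_{x\in\Omega}|x|$, and let $C_N(\Omega)$ be the best constant in
$\intO|\nabla u|^N dx\ge C_N(\Omega)\intO |u|^N(|x|\log\frac{R}{|x|})^{-N}dx$, $u\in W_0^{1,N}(\Omega)$.
Byeon and Takahashi found conditions on the spherical sections of $\Omega$ under which $C_N(\Omega)>(\frac{N-1}{N})^N$ and $C_N(\Omega)$ is attained.
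We give a short proof in which the strict inequality is obtained by adding two elementary estimates, one on rays and one on spheres.
It needs no rearrangement, regularity theory or concentration analysis, it bounds the gap from below, and it allows a weaker hypothesis at the origin.
We also give short proofs of their nonattainment results.
\end{abstract}

\subjclass[2020]{Primary 35A23; Secondary 26D10.}
\keywords{Critical Hardy inequality, best constant, existence of minimizers.}

\maketitle

\section{Introduction}

Let $1<p<\infty$, and let $w\not\equiv0$ be the primitive, vanishing at $0$, of a function in $L^p(0,\infty)$.
Hardy's inequality \cite[Theorem 327]{HLP} says that
\begin{equation}\label{1D}
\int_0^\infty|w'|^p\,dt>\Big(\frac{p-1}{p}\Big)^p\int_0^\infty\frac{|w|^p}{t^p}\,dt,
\end{equation}
and the constant cannot be increased even for $w\in C_0^\infty(0,\infty)$.
On a domain of $\re^N$, the role of $t$ may be played by the distance to a point or by the distance to the boundary; see \cite{BFT} for a common treatment.
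For an interior point and $p<N$, the best constant does not depend on the domain and there is no minimizer.
For the boundary, the geometry matters: on a smooth bounded domain with $p=2$, a minimizer exists exactly when the best constant is below $1/4$ \cite{MMP}.

The limiting case $p=N\ge2$ involves both kinds of singularity.
For a bounded domain $\Omega\subset\re^N$ with $R=\sup_{x\in\Omega}|x|$, set
\[
W_R(x)=\Big(|x|\log\frac{R}{|x|}\Big)^{-N},\qquad
Q(u)=\frac{\intO|\nabla u|^N dx}{\intO W_R|u|^N dx},
\]
and let $C_N(\Omega)$ be the infimum of $Q$ over $W_0^{1,N}(\Omega)\setminus\{0\}$.
The weight blows up at the origin and on the sphere $|x|=R$.
One always has
\begin{equation}\label{limiting}
C_N(\Omega)\ge H:=\Big(\frac{N-1}{N}\Big)^N,
\end{equation}
an inequality which goes back to Leray \cite{Leray} in the plane.
Ioku and Ishiwata \cite{II} showed that for the ball $B_R$ the constant equals $H$ and is not attained.

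General domains were studied by Byeon and Takahashi \cite{BT}.
Their main result (Theorems 4 and 5 of the arXiv version) concerns domains which omit a fixed fraction of every small sphere about the origin.
If such a domain is, in measure, no wider than a cone near $\pd B_R$, then $C_N(\Omega)>H$.
If it is cuspidal there in the same sense, then $C_N(\Omega)$ is attained.
To prove the strict inequality they argue by contradiction.
They symmetrize, solve eigenvalue problems on truncated domains, and use elliptic estimates and the theorem of \cite{II} to show that the eigenfunctions concentrate.
They then exclude concentration at each singularity of $W_R$.
Existence requires a second approximation and concentration argument.
We know of no other proof; the later work of Sano \cite{Sano} treats other exponents, on domains containing the origin.

The purpose of this note is to prove these results directly.
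Near the singularities of $W_R$, the angular part of the energy controls the weighted integral of $|u|^N$.
On the remaining shell, the radial part does better than \eqref{1D}: a small change in the multiplier which proves \eqref{1D} gains $\e$ on the shell and loses only $O(\e^2)$ anywhere.
Adding the two estimates gives
\[
C_N(\Omega)\ge H+\e-O(\e^2).
\]
For a cusp, the angular estimate and Rellich's theorem give a minimizer at once.

The tools have well-known sources.
The idea of using a Poincar\'e inequality on the spherical sections is taken from \cite{BT}; for cone-like domains see also Fall and Musina \cite[Appendix A]{FM}.
We derive that inequality from Morrey's inequality, as Poliquin \cite{Pol} does for Euclidean domains.
The multiplier computation is the one-dimensional form of the vector field method of Barbatis, Filippas and Tertikas \cite[\S4]{BFT}, who also perturb the optimal field by logarithmic terms.
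Our contribution is to choose the perturbation so that it replaces the whole concentration argument.

The note is arranged as follows.
In \S2 we treat the two cases from \cite{BT} in which $C_N(\Omega)=H$.
The main results, Theorems \ref{thm-gap} and \ref{thm-exist}, are proved in \S3, which does not depend on \S2.
In \S4 we give a simple planar domain with $C_2(\Omega)>1/4$ and no minimizer.

We end with notation.
We write $S=S^{N-1}$, $|U|$ for the surface measure of $U\subset S$, and $\omega_{N-1}=|S|$.
Functions on $\Omega$ are extended by zero, and we use the variables
\[
v(t,\omega)=u(Re^{-t}\omega),\qquad
\Omega_t=\{\omega\in S : Re^{-t}\omega\in\Omega\}\qquad(t>0).
\]
With double integrals taken over $(0,\infty)\times S$ with respect to $dt\,d\omega$,
\begin{equation}\label{cyl}
\intO|\nabla u|^N dx=\iint\big(v_t^2+|\nabla_\omega v|^2\big)^{N/2},\qquad
\intO W_R|u|^N dx=\iint\frac{|v|^N}{t^N}.
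\end{equation}
Since $N\ge2$, this gives
\begin{equation}\label{split}
\intO|\nabla u|^N dx\ge\iint|v_t|^N+\iint|\nabla_\omega v|^N .
\end{equation}
In particular, \eqref{limiting} is \eqref{1D} applied on each ray.
By \eqref{limiting}, $Q$ is continuous on $W_0^{1,N}(\Omega)\setminus\{0\}$, so $C_N(\Omega)$ may be computed on $C_0^\infty(\Omega)$.

\section{Hardy's inequality for domains containing the origin or a tangent ball}

The following statement combines Theorems 1 and 2 of \cite{BT}.

\begin{theorem}\label{thm-equal}
Suppose that $0\in\Omega$, or that $\Omega$ contains an open ball whose boundary meets $\pd B_R$.
Then $C_N(\Omega)=H$, and $C_N(\Omega)$ is not attained.
\end{theorem}

\begin{proof}
Let $u\in W_0^{1,N}(\Omega)\setminus\{0\}$.
By approximation, $v(t,\omega)=\int_0^tv_t(s,\omega)\,ds$ for almost every $\omega$.
As \eqref{1D} is strict, $Q(u)>H$.
It remains to prove that $C_N(\Omega)\le H$.

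Given $\delta>0$, choose $\phi\in C_0^\infty(0,\infty)\setminus\{0\}$ with
$\int|\phi'|^N\le(H+\delta)\int|\phi|^N/t^N$.
If $0\in\Omega$ and $\la$ is large, then $v=\phi(t/\la)$ defines a function $u\in C_0^\infty(\Omega)$ with $Q(u)\le H+\delta$.

In the second case, after shrinking the ball we may assume that it has radius $\rho<R$ and center $(R-\rho)\omega_0$, where $\omega_0\in S$.
It contains $r\omega$ precisely when
\[
r(R-\rho)|\omega-\omega_0|^2<(R-r)(2\rho-R+r).
\]
So there is $c>0$ such that $\Omega_t\supset\{\omega : |\omega-\omega_0|<c\sqrt t\}$ for small $t$.
Put
\[
v=\phi(t/\la)\,\eta(\omega),\qquad \eta(\omega)=\big(1-\la^{-2/3}|\omega-\omega_0|\big)_+ .
\]
For small $\la$, the corresponding $u$ is Lipschitz with compact support in $\Omega$, and $\|\nabla_\omega\eta\|_N=O(\la^{-2/3})\|\eta\|_N$.
By \eqref{cyl} and Minkowski's inequality,
\[
Q(u)^{1/N}\le(H+\delta)^{1/N}+O(\la^{1/3}).
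\]
Let $\la\to0$ and then $\delta\to0$.
\end{proof}

\section{Hardy's inequality for domains with corners and cusps}

We first prove the estimate on spheres and the estimate on rays.

The former rests on the fact that the exponent $N$ exceeds the dimension of $S$.
Morrey's inequality \cite[\S5.6.2]{Evans} states that for $p>n$ and $f\in C^1(\re^n)$,
\[
|f(y)-f(z)|\le C(n,p)\,|y-z|^{1-n/p}\,\|\nabla f\|_{L^p(B(y,2|y-z|))}.
\]
Any two points of $S$ lie in a closed hemisphere.
Projecting it stereographically onto the unit ball and taking $n=N-1$, $p=N$, we obtain the spherical form
\begin{equation}\label{Morrey}
|f(\omega)-f(\omega')|^N\le C(N)\,d(\omega,\omega')\int_S|\nabla_\omega f|^N d\omega
\qquad(f\in C^1(S)),
\end{equation}
where $d$ is the geodesic distance.

\begin{proposition}\label{prop-sphere}
There is a constant $K=K(N)$ such that, if $U\subsetneq S$ is open and $f\in C^1(S)$ vanishes outside $U$, then
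\[
\int_S|f|^N d\omega\le K\,|U|^{\frac{N}{N-1}}\int_S|\nabla_\omega f|^N d\omega .
\]
\end{proposition}

\begin{proof}
For $\omega\in U$, let $\omega'$ be a nearest point of $S\setminus U$.
The open cap with center $\omega$ and radius $d(\omega,\omega')$ lies in $U$, so $d(\omega,\omega')\le C(N)|U|^{1/(N-1)}$.
Insert this and $f(\omega')=0$ in \eqref{Morrey}, and integrate over $\omega\in U$.
\end{proof}

For $L>0$, let $J_L=(e^{-L},e^{L})$.

\begin{proposition}\label{prop-ray}
For all $L>0$, $\e>0$ and $w\in C_0^\infty(0,\infty)$,
\[
\int_0^\infty|w'|^N dt\ge(H-8L^2\e^2)\int_0^\infty\frac{|w|^N}{t^N}\,dt+\e\int_{J_L}\frac{|w|^N}{t^N}\,dt .
\]
\end{proposition}

\begin{proof}
Let $g>0$ be a Lipschitz function on $(0,\infty)$, and put $h=t^{1-N}g$.
By integration by parts and Young's inequality,
\[
-\int h'|w|^N\le N\int h|w|^{N-1}|w'|\le\int|w'|^N+(N-1)\int h^{\frac{N}{N-1}}|w|^N .
\]
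With $F(s)=(N-1)\big(s-s^{\frac{N}{N-1}}\big)$, this reads
\begin{equation}\label{multiplier}
\int|w'|^N\ge\int\big(F(g)-tg'\big)\frac{|w|^N}{t^N}.
\end{equation}
At $s_0=(\frac{N-1}{N})^{N-1}$ we have $F(s_0)=H$ and $F'(s_0)=0$.
For $s\ge s_0$ we have $|F''(s)|\le|F''(s_0)|=1/s_0<4$, and hence $F(s)\ge H-2(s-s_0)^2$.
Now take
\[
g(t)=s_0+\e\int_{J_L\cap(t,\infty)}\frac{d\tau}{\tau}.
\]
Then $-tg'=\e\mathbf 1_{J_L}$ almost everywhere.
Also $0\le g-s_0\le2L\e$, so $F(g)\ge H-8L^2\e^2$.
The claim follows from \eqref{multiplier}.
\end{proof}

As in \cite{BT}, let $m(r)=\mathcal H^{N-1}(\Omega\cap\pd B_r)$ and
\[
m_0=\limsup_{r\to0}\frac{m(r)}{r^{N-1}},\qquad
m_R=\limsup_{r\to R}\frac{m(r)}{(R-r)^{N-1}} .
\]
Define also
\[
\kappa(L)=K\sup_{t\notin J_L}\Big(\frac{|\Omega_t|}{t^{N-1}}\Big)^{\frac{N}{N-1}} .
\]

\begin{theorem}\label{thm-gap}
If $m_0<\omega_{N-1}$ and $m_R<\infty$, then
\[
C_N(\Omega)>\Big(\frac{N-1}{N}\Big)^N .
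\]
More precisely, let $L$ be so large that $\Omega_t\ne S$ for all $t\notin J_L$.
Then $\kappa(L)<\infty$ and
\[
C_N(\Omega)\ge H+\frac{1}{2\max\{\kappa(L),\,16L^2\}} .
\]
\end{theorem}

\begin{proof}
With $r=Re^{-t}$ we have $|\Omega_t|=m(r)/r^{N-1}\le\omega_{N-1}$, and $rt/(R-r)\to1$ as $t\to0$.
Therefore
\begin{equation}\label{ends}
\limsup_{t\to0}\frac{|\Omega_t|}{t^{N-1}}=m_R,\qquad
\lim_{t\to\infty}\frac{|\Omega_t|}{t^{N-1}}=0,
\end{equation}
and $\kappa(L)$ is finite.
The hypotheses give $\Omega_t\ne S$ for all small and all large $t$.
So $L$ can be chosen as stated, and $0\notin\Omega$.

Let $u\in C_0^\infty(\Omega)$; then $v$ has compact support in $(0,\infty)\times S$.
Proposition \ref{prop-sphere}, applied to $v(t,\cdot)$ with $U=\Omega_t$, gives
\begin{equation}\label{tail}
\iint_{t\notin J_L}\frac{|v|^N}{t^N}\le\kappa(L)\iint|\nabla_\omega v|^N .
\end{equation}
Put $\e=1/\max\{\kappa(L),16L^2\}$.
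In \eqref{split}, estimate the first term by Proposition \ref{prop-ray} and the second by \eqref{tail}:
\begin{align*}
\intO|\nabla u|^N dx
&\ge(H-8L^2\e^2)\iint\frac{|v|^N}{t^N}+\e\iint_{t\in J_L}\frac{|v|^N}{t^N}+\e\iint_{t\notin J_L}\frac{|v|^N}{t^N}\\
&\ge\Big(H+\frac\e2\Big)\intO W_R|u|^N dx.\qedhere
\end{align*}
\end{proof}

When $m_R=0$, estimate \eqref{tail} also keeps minimizing sequences away from the singularities of the weight.

\begin{theorem}\label{thm-exist}
If $m_0<\omega_{N-1}$ and $m_R=0$, then $C_N(\Omega)>(\frac{N-1}{N})^N$ and $C_N(\Omega)$ is attained.
\end{theorem}

\begin{proof}
Theorem \ref{thm-gap} gives the inequality.
Take $u_n\in C_0^\infty(\Omega)$ with $\intO W_R|u_n|^N dx=1$ and $\intO|\nabla u_n|^N dx\to C_N(\Omega)$.
By Rellich's theorem, a subsequence converges to some $u$ weakly in $W_0^{1,N}(\Omega)$ and strongly in $L^N(\Omega)$.
In particular, $\intO|\nabla u|^N dx\le C_N(\Omega)$.

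The weight is bounded on $A_L=\{x\in\Omega : \log(R/|x|)\in J_L\}$.
So for large $L$, by \eqref{tail} and \eqref{split},
\[
\intO W_R|u|^N dx\ge\lim_{n\to\infty}\int_{A_L}W_R|u_n|^N dx\ge1-\kappa(L)\,C_N(\Omega).
\]
Since $m_R=0$, \eqref{ends} shows that $\kappa(L)\to0$ as $L\to\infty$.
Thus $\intO W_R|u|^N dx\ge1$, and $u$ is a minimizer.
\end{proof}

\section{Nonexistence of a minimizer above the level $1/4$}

Byeon and Takahashi showed that $m_R=0$ cannot be relaxed to $m_R<\infty$ in Theorem \ref{thm-exist}.
Their example is a sector whose aperture varies according to a one-dimensional eigenvalue problem.
In the variables of \eqref{cyl}, a triangle will do.
We combine a dilation with the strong maximum principle; this standard argument is applied to radial functions in \cite[Proposition 3]{Sano}.

\begin{theorem}\label{thm-nonexist}
Let $T=\{(t,\theta) : |\theta|<t<1\}$.
The Lipschitz domain
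\[
\Omega=\{e^{-t}(\cos\theta,\sin\theta) : (t,\theta)\in T\}\subset B_1\subset\re^2
\]
satisfies $C_2(\Omega)>1/4$, and $C_2(\Omega)$ is not attained.
\end{theorem}

\begin{proof}
Here $R=1$, $m(r)=0$ for $r\le1/e$, and $m(r)=2r\log(1/r)$ for $1/e<r<1$.
So $m_0=0$ and $m_R=2$, and Theorem \ref{thm-gap} gives $C_2(\Omega)>1/4$.
By \eqref{cyl}, $C_2(\Omega)$ is the infimum of
\[
\int_T(v_t^2+v_\theta^2)\,dt\,d\theta\Big/\int_T\frac{v^2}{t^2}\,dt\,d\theta
\]
over $W_0^{1,2}(T)\setminus\{0\}$.
If $v$ were a minimizer, then $\tilde v(t,\theta)=|v(2t,2\theta)|$, extended by zero from $\frac12T$ to $T$, would be another.
It would solve $-\Delta\tilde v=C_2(\Omega)\,t^{-2}\tilde v\ge0$ in $T$, and so be positive in $T$ by the strong maximum principle.
But $\tilde v=0$ for $t>1/2$.
\end{proof}

\begin{remark}
In \S3, the condition $m_0<\omega_{N-1}$ served only to ensure that $\Omega_t\neq S$ for large $t$.
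Theorems \ref{thm-gap} and \ref{thm-exist} therefore remain true if it is replaced by the condition that $\pd B_r\not\subset\Omega$ for all small $r>0$.
This covers, for example, a domain containing $0$ from which a short closed segment issuing from $0$ has been removed, although $m_0=\omega_{N-1}$ in that case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFT}
G. Barbatis, S. Filippas and A. Tertikas,
\emph{A unified approach to improved $L^p$ Hardy inequalities with best constants},
Trans. Amer. Math. Soc. \textbf{356} (2004), 2169--2196.

\bibitem{BT}
J. Byeon and F. Takahashi,
\emph{Hardy's inequality in a limiting case on general bounded domains},
Commun. Contemp. Math. \textbf{21} (2019), no.~8, 1850070; arXiv:1707.04018.

\bibitem{Evans}
L. C. Evans,
\emph{Partial Differential Equations}, 2nd ed.,
Amer. Math. Soc., Providence, RI, 2010.

\bibitem{FM}
M. M. Fall and R. Musina,
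\emph{Sharp nonexistence results for a linear elliptic inequality involving Hardy and Leray potentials},
arXiv:1006.5603.

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed.,
Cambridge Univ. Press, Cambridge, 1952.

\bibitem{II}
N. Ioku and M. Ishiwata,
\emph{A scale invariant form of a critical Hardy inequality},
Int. Math. Res. Not. IMRN (2015), no.~18, 8830--8846.

\bibitem{Leray}
J. Leray,
\emph{\'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique},
J. Math. Pures Appl. \textbf{12} (1933), 1--82.

\bibitem{MMP}
M. Marcus, V. J. Mizel and Y. Pinchover,
\emph{On the best constant for Hardy's inequality in $\re^n$},
Trans. Amer. Math. Soc. \textbf{350} (1998), 3237--3255.

\bibitem{Pol}
G. Poliquin,
\emph{Principal frequency of the $p$-Laplacian and the inradius of Euclidean domains},
arXiv:1410.1098.

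\bibitem{Sano}
M. Sano,
\emph{Extremal functions of generalized critical Hardy inequalities},
arXiv:1808.00695.

\end{thebibliography}

\end{document}
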